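\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Exact bound-state weight of the super Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super Tonks-Girardeau gas is an excited state of attractive 1D bosons which decays by forming bound states. The weight of these states in its density response has so far been obtained from numerical sums in finite systems. We derive two exact sum rules for this weight. They hold in the thermodynamic limit, at every attractive coupling $\gamma$, and include bound states of all sizes. They give in closed form the number of bonds created by a phase step, by a random force and by the loss of an atom. At strong attraction the first two fall off as $\gamma^{-4}$. The last falls off as $\gamma^{-8}$, and tends to $(8\ln 2-5)/3$ at weak attraction. We also show that bound states do not contribute to the critical logarithm in the number fluctuations.
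\end{abstract}

\maketitle

Integrable gases can remain for a long time in states far above their ground state. The 1D Bose gas with contact attraction \cite{LL} is a striking case. Its ground state is a single large molecule \cite{McGuire}, yet it also has a gaseous eigenstate free of bound states, the super Tonks-Girardeau (sTG) gas \cite{Astra,Batchelor}. This state has been realised with cold atoms \cite{Haller} and is now a stage in the preparation of fractional Fermi seas \cite{FFS}. The bound states of the attractive gas have also been observed \cite{Horvath}.

How many bound states does a perturbation of the sTG gas create? Panfil, De Nardis and Caux \cite{PDC} addressed this by summing form factors numerically for 128 particles at $|\gamma|\geq 8$. They found weak bound-state branches in the density response and inferred a long lifetime. Later studies of the response used hard rods \cite{rods}, which have no bound states. Exact populations of bound states are known for a quench from a condensate \cite{Piroli} and for a slow passage through zero coupling \cite{Koch}, but neither starts from the sTG gas. Even for repulsive bosons, the effect of atom losses was obtained in closed form only at zero and infinite coupling \cite{BDD}. Here we carry out the sum over all states containing bound states analytically, at any coupling.

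We set $\hbar=2m=1$ and consider $N$ bosons on a ring of length $L$,
\begin{equation}
H_{LL}=-\sum_j\partial_{z_j}^2+2c\sum_{j<k}\delta(z_j-z_k),\qquad c=-\kappa<0,
\end{equation}
with $n=N/L$ and $\gamma=c/n$. An eigenstate containing $N_m$ clusters of $m$ particles has $N_s=\sum_mN_m$ clusters in total and
\begin{equation}
N_b=N-N_s=\sum_m(m-1)N_m
\end{equation}
\emph{bonds}. Thus $N_b=0$ precisely when there is no bound state. With $\rho_k=\sum_je^{ikz_j}$, the weight of the bound-state branches, integrated over frequency and counted once per bond, is
\begin{equation}
S_b(k)=\frac1L\sum_\mu N_b(\mu)\,|\langle\mu|\rho_k|\mathrm{sTG}\rangle|^2 .
\end{equation}

Let $\varphi(\lambda)=2\kappa/(\lambda^2+\kappa^2)$, and let $\hat\varphi$ be the integral operator with kernel $\varphi(\lambda-\mu)/2\pi$ on $[-q,q]$. Put $Z=(1+\hat\varphi)^{-1}1$ and $\xi=(1+\hat\varphi)^{-1}\lambda$, fix $q$ by $\int_{-q}^qZ\,d\lambda=2\pi n$, and define
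\begin{equation}\label{TJ}
\T=\mathrm{Tr}\frac{\hat\varphi}{1+\hat\varphi}-\frac{2}{|\gamma|},\qquad
\J=\frac1{\pi\kappa}\int_{-q}^q\xi Z'\,d\lambda .
\end{equation}
Our main result is that, in the thermodynamic limit and for every $\gamma<0$,
\begin{align}
\sigma&\equiv\int\frac{dk}{2\pi}\frac{S_b(k)}{k^2}=\frac{\T+2\J}{3},\label{R1}\\
b&\equiv\frac1n\lim_{k\to\infty}S_b(k)=\frac{2|\gamma|}{3}(\T-\J).\label{R2}
\end{align}
In Eq.~(\ref{R2}) the limit $k\to\infty$ precedes $L\to\infty$. As in Ref.~\cite{PDC}, we work within the string description of the eigenstates. No expansion in the coupling and no truncation of the sum over states is made.

We first construct an operator that counts bonds, and collect the properties of the sTG state that we need. We then reduce both sum rules to averages of two monodromy matrix elements and evaluate these. The last sections contain limits, independent checks and the consequences for stability and criticality.

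\paragraph{Eigenstates.}
We use the Algebraic Bethe Ansatz in the conventions of Ref.~\cite{KBI}. The monodromy matrix is
\begin{equation}\label{mon}
\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}
=\;:\mathcal P\exp\int_0^Ldz\begin{pmatrix}-iu/2&-i\sqrt c\,\Psi^\dagger(z)\\ i\sqrt c\,\Psi(z)&iu/2\end{pmatrix}:\,.
\end{equation}
Write $\eta=ic$, $g(u,v)=\eta/(u-v)$, $f=1+g$ and $a(u)=1/d(u)=e^{-iuL/2}$. The transfer matrix $\hat\tau=A+D$ obeys $\hat\tau(u)^\dagger=\hat\tau(\bar u)$. On a Bethe state $\prod_jB(\mu_j)|0\rangle$ its eigenvalue is
\begin{equation}\label{tau}
\tau(u)=a(u)\prod_jf(u,\mu_j)+d(u)\prod_jf(\mu_j,u).
\end{equation}

A cluster of $m$ particles is a string of rapidities $p+i\kappa(m+1-2r)/2$, $r=1,\dots,m$, with $p$ real. We use the string hypothesis in its usual transfer-matrix form \cite{duality}. For the states that carry weight, deviations from strings are exponentially small, and so is the ratio of the second term of Eq.~(\ref{tau}) to the first for $\mathrm{Im}\,u>0$, away from the rapidities. We verify this below for the sTG state. For the states reached from it by a local perturbation, it is our assumption.

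Throughout we set
\begin{equation}
u=x+i\kappa/2,\qquad v=y-i\kappa/2,\qquad x,y\in\mathbb R .
\end{equation}
The product of $f(u,\mu_j)$ over a string telescopes, so $U(x)=\hat\tau(u)/a(u)$ has eigenvalue
\begin{equation}
\prod_{\text{strings}}\frac{x-p-im\kappa/2}{x-p+im\kappa/2}.
\end{equation}
Since $\tau$ is entire, the maximum principle extends this formula to points where $u$ meets a rapidity. Each factor has unit modulus and winds once around the origin, \emph{whatever the length of the string}. Hence
\begin{equation}\label{wind}
N_s=\frac{i}{2\pi}\int dx\,\partial_y\big[U(x)U(y)^\dagger\big]_{y=x}.
\end{equation}
The integral is understood to be cut off at $|x|=e^{\zeta L}$ with small $\zeta>0$, so that neglected terms remain exponentially small.

Replacing the inverse of a transfer matrix by its adjoint is a device from the theory of conserved charges in spin chains \cite{inversion,duality}. Its value here is that it makes the number of bonds quadratic in the monodromy matrix.

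\paragraph{sTG gas.}
The sTG state $|\lambda\rangle$ has real rapidities $\lambda_j$, which fill $[-q,q]$ with density $Z/2\pi$ per unit length \cite{Batchelor}. From now on $\tau$ denotes its eigenvalue and $\langle\cdot\rangle$ its normalised average.

The operator $\hat\varphi$ has a positive kernel and $\max\hat\varphi1<1$. Therefore $Z=(1-\hat\varphi^2)^{-1}(1-\hat\varphi)1>0$, and then $Z=1-\hat\varphi Z<1$. The ratio of the two terms in Eq.~(\ref{tau}) has modulus
\begin{equation}\label{dom}
e^{-\kappa L/2}\prod_j\left[\frac{(x-\lambda_j)^2+9\kappa^2/4}{(x-\lambda_j)^2+\kappa^2/4}\right]^{1/2}
\leq e^{-\kappa L(1-\max Z)/2+o(L)},
\end{equation}
because the logarithm of each factor is positive and integrates to $\pi\kappa$. At every coupling we may thus drop the terms containing $d(u)$ or $a(v)$.

We also need the Gaudin matrix
\begin{equation}
G_{jk}=\delta_{jk}\Big(L-\sum_l\varphi_{jl}\Big)+\varphi_{jk},\qquad\varphi_{jk}=\varphi(\lambda_j-\lambda_k).
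\end{equation}
It is symmetric and its rows sum to $L$. The bracket behaves as $LZ(\lambda_j)$ and the matrix $(\varphi_{jk})$ is positive semidefinite, so $\|G^{-1}\|=O(1/L)$. As $L\to\infty$, the matrices $(\varphi_{jk})/L$ and $G/L$ become the operators $\hat\varphi Z$ and $(1+\hat\varphi)Z$. Also $L^{-1}\sum_k\varphi'(\lambda-\lambda_k)\to-Z'(\lambda)$. The quantities (\ref{TJ}) are therefore the limits of
\begin{equation}\label{TJN}
\T=\sum_{j,k}(G^{-1})_{jk}\varphi_{jk}-\frac{2n}{\kappa},\qquad
\J=-\frac{2}{\kappa L}\sum_{j,k}(G^{-1}\lambda)_j\,\varphi'(\lambda_j-\lambda_k).
\end{equation}

\paragraph{Density-density correlation function.}
For a perturbed state $|\Phi\rangle$, let $R(x,y)=\langle\Phi|\hat\tau(u)\hat\tau(v)|\Phi\rangle/[\tau(u)\tau(v)]$. Unitarity of $U$ gives $R(x,x)=\langle\Phi|\Phi\rangle$, and Eq.~(\ref{wind}) becomes
\begin{equation}\label{count}
\langle\Phi|N_s|\Phi\rangle=N\langle\Phi|\Phi\rangle+\frac i{2\pi}\int dx\,\partial_yR\big|_{y=x}.
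\end{equation}
A term of $R$ that depends on one variable only, and vanishes at infinity, does not contribute. We shall see that all we need is
\begin{equation}
E_+=\frac{\langle D(u)A(v)\rangle}{\tau(u)\tau(v)},\qquad E_-=-\frac{\langle B(u)C(v)\rangle}{\tau(u)\tau(v)}.
\end{equation}

For the first sum rule take $|\Phi\rangle=W|\lambda\rangle$, where $W=\exp[i\theta\sum_j(z_j/L-1/2)]$ with $0\leq z_j<L$. This imprints a phase step of size $\theta$ at the origin. The sawtooth has Fourier coefficients of modulus $1/|kL|$, and $N_b|\lambda\rangle=0$. Hence
\begin{equation}\label{small}
\langle W^\dagger N_bW\rangle=\frac{\theta^2}{L}\sum_{k\neq0}\frac{S_b(k)}{k^2}+O(\theta^3).
\end{equation}
Conjugation by $W$ is a gauge transformation of Eq.~(\ref{mon}). It turns $U(x)$ into $(A+e^{i\theta}D)/a$, evaluated at $u-\theta/L$. The shift drops out of the integral (\ref{wind}), so we may use
\begin{equation}\label{Rth}
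R=1+(e^{i\theta}-1)\frac{\langle D(u)\rangle}{\tau(u)}+(e^{-i\theta}-1)\frac{\langle A(v)\rangle}{\tau(v)}+4\sin^2\frac\theta2\,E_+ .
\end{equation}

For the second sum rule write $\rho_k=\sum_p\psi^\dagger_{k+p}\psi_p$ in canonical momentum modes. As $k\to\infty$ the scattering amplitudes of the fast particle tend to one. Then $\psi^\dagger_{k+p}$ only adds a real rapidity to an eigenstate and leaves $N_b$ unchanged. Since $0\leq N_b\leq N$, the sums over $p$ and over eigenstates converge uniformly in $k$, and
\begin{equation}\label{imp}
\lim_{k\to\infty}S_b(k)=\frac1L\sum_p\langle\psi_p^\dagger N_b\psi_p\rangle=\langle\Psi^\dagger(0)N_b\Psi(0)\rangle .
\end{equation}
We thus take $|\Phi\rangle=\Psi(0)|\lambda\rangle$. Differentiating Eq.~(\ref{mon}) with respect to the fields gives $[\hat\tau(v),\Psi(0)]=i\sqrt c\,C(v)$ and $[\hat\tau(u),\Psi^\dagger(0)]=i\sqrt c\,B(u)$. Consequently
\begin{equation}\label{Rloss}
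R=n+\beta(u)+\beta(v)+\kappa E_-,\qquad
\beta(u)=\frac{\langle\Psi^\dagger(0)\hat\tau(u)\Psi(0)\rangle}{\tau(u)}-n .
\end{equation}
The function $\beta$ vanishes at infinity because $U\to1$ there.

\paragraph{Two-point averages.}
The Bethe equations read
\begin{equation}
\alpha_j\equiv a(\lambda_j)\prod_{l\neq j}f(\lambda_j,\lambda_l)=d(\lambda_j)\prod_{l\neq j}f(\lambda_l,\lambda_j).
\end{equation}
Let $|j;u\rangle$ be the Bethe vector with $\lambda_j$ replaced by $u$, and $|jk\rangle$ the one with $\lambda_j,\lambda_k$ replaced by $u,v$. With $d(u)$ and $a(v)$ dropped, the standard actions of $A$, $D$ and $C$ \cite{KBI} give
\begin{align}
D(u)|\lambda\rangle&=\sum_j\alpha_jg(u,\lambda_j)|j;u\rangle,\qquad
A(v)|\lambda\rangle=\sum_j\alpha_jg(\lambda_j,v)|j;v\rangle,\nonumber\\
D(u)A(v)|\lambda\rangle&=g(u,v)\sum_jm_j|j;u\rangle+\sum_{j\neq k}m_{jk}\,g(u,\lambda_k)f(v,\lambda_k)|jk\rangle,\label{act}\\
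B(u)C(v)|\lambda\rangle&=\sum_jm_j|j;u\rangle+\sum_{j\neq k}m_{jk}\,g(v,\lambda_k)|jk\rangle,\nonumber
\end{align}
where $m_j=\tau(v)\alpha_jg(\lambda_j,v)/f(\lambda_j,v)$ and $m_{jk}=\alpha_j\alpha_kg(\lambda_j,v)/f(\lambda_j,\lambda_k)$.

Slavnov's formula \cite{Slavnov} states that the overlap of $\langle\lambda|$ with $\prod_kB(\nu_k)|0\rangle$ is
\[
\det[\partial_{\lambda_j}\tau(\nu_k)]\big/\det[1/(\nu_k-\lambda_j)],
\]
up to a factor independent of the $\nu_k$. By the Bethe equations, $\partial_{\lambda_j}\tau(\nu)$ has a simple pole at $\nu=\lambda_k$ with residue $c\,\alpha_kG_{jk}$. The combinations $t_j=\sum_l(G^{-1})_{jl}\partial_{\lambda_l}\tau$ therefore have diagonal residues. Sending all but one or two of the $\nu_k$ to $\lambda_k$, and normalising $\langle\lambda|\lambda\rangle=1$, we get
\begin{equation}\label{ov}
\langle\lambda|j;\nu\rangle=\frac{(\nu-\lambda_j)t_j(\nu)}{c\,\alpha_j},\qquad
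\langle\lambda|jk\rangle=\frac{\Pi_j\Pi_k\,[t_j(u)t_k(v)-t_k(u)t_j(v)]}{c^2\alpha_j\alpha_k(v-u)(\lambda_j-\lambda_k)},
\end{equation}
with $\Pi_j=(\lambda_j-u)(\lambda_j-v)$.

Introduce the following functions of $x$:
\begin{equation}
X_j=\lambda_j-x,\quad\ell_j=\frac{\kappa}{X_j^2+\kappa^2/4},\quad h=G^{-1}\ell,\quad
H=\sum_jh_j=\frac1L\sum_j\ell_j,\quad M=\sum_j\lambda_jh_j .
\end{equation}
Then $t_j(u)=-i\tau(u)h_j(x)$ and $t_j(v)=i\tau(v)h_j(y)$. Equations (\ref{act}) and (\ref{ov}) give $\langle D(u)\rangle=\tau(u)H(x)$, $\langle A(v)\rangle=\tau(v)H(y)$ and
\begin{align}
E_+&=\frac{\eta\,s}{v-u}-\sum_{j,k}w_{jk}\frac{(\lambda_j-u)(v-\lambda_k+\eta)}{(v-u)(\lambda_j-\lambda_k+\eta)},\nonumber\\
E_-&=s-\sum_{j,k}w_{jk}\frac{(\lambda_j-u)(\lambda_k-u)}{(v-u)(\lambda_j-\lambda_k+\eta)},\label{E}
\end{align}
where
\[
s=\sum_jh_j(x)\frac{\lambda_j-u}{\lambda_j-v+\eta},\qquad w_{jk}=h_j(x)h_k(y)-h_k(x)h_j(y).
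\]

We need only the first order in $\epsilon=y-x$. Primes will denote $x$-derivatives. To this order $v-u=\eta+\epsilon$, $w_{jk}=\epsilon\,\omega_{jk}$ with $\omega_{jk}=h_jh_k'-h_kh_j'$, and
\begin{equation}\label{s}
s=H+\frac\epsilon\kappa\sum_j\ell_jh_j(X_j-\eta/2).
\end{equation}
The double sums in Eq.~(\ref{E}) contribute $-(\epsilon/\eta)\sum_{j,k}\omega_{jk}F_\pm(X_j,X_k)$, with
\[
F_+(X,Y)=\frac{(X+\eta/2)(3\eta/2-Y)}{X-Y+\eta},\qquad F_-(X,Y)=\frac{(X+\eta/2)(Y+\eta/2)}{X-Y+\eta}.
\]

We reduce them to single sums by the method used to factorise correlation functions of the Heisenberg chain \cite{factor}. Since $\omega$ is antisymmetric, only the antisymmetric part of $F_\pm$ matters. Using $\eta^2=-\kappa^2$, one finds
\begin{equation}
F_\pm(X,Y)-F_\pm(Y,X)=\pm\frac23(X-Y)+\frac{r_\pm(X)-r_\pm(Y)}{(X-Y)^2+\kappa^2},
\end{equation}
where $r_\pm(X)=(\eta\mp2X/3)(X^2+\kappa^2/4)$. The last denominator is that of $\varphi$. The equations $Gh=\ell$ and $Gh'=\ell'$ imply
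\[
\sum_k\varphi_{jk}\omega_{jk}=h_j\ell_j'-h_j'\ell_j,
\]
and $\ell_j'=2X_j\ell_j^2/\kappa$. It follows that
\begin{equation}\label{fac}
\sum_{j,k}\omega_{jk}F_\pm=\pm\frac23(MH'-HM')+\frac12\sum_j\Big(\eta\mp\frac23X_j\Big)\Big(\frac2\kappa X_j\ell_jh_j-h_j'\Big).
\end{equation}
We insert Eqs.~(\ref{s}) and (\ref{fac}) into Eq.~(\ref{E}) and use $X_j^2\ell_j=\kappa-\kappa^2\ell_j/4$. Up to $O(\epsilon^2)$,
\begin{equation}\label{Efin}
E_+=H+\frac\epsilon2H'+\frac{\epsilon}{3\eta}(P-Q),\qquad
E_-=H+\frac\epsilon2H'+\frac{\epsilon}{3\eta}(2P+Q),
\end{equation}
where
\[
P=\kappa\sum_j\ell_jh_j-H,\qquad Q=\sum_jX_jh_j'+2(MH'-HM').
\]
At $\epsilon=0$, Eq.~(\ref{Rth}) now gives $R=1$ for all $\theta$. This is what unitarity of $U$ on the perturbed state requires, and it has been obtained here from Eq.~(\ref{dom}) alone.

The remaining integrals follow from $\int\ell_j\,dx=2\pi$, $\int\ell_j\ell_k\,dx=2\pi\varphi_{jk}$ and an integration by parts. In terms of Eq.~(\ref{TJN}),
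\begin{equation}
\int\frac{dx}{2\pi}P=n+\kappa\T,\qquad\int\frac{dx}{2\pi}Q=n-2\kappa\J .
\end{equation}
We substitute these into Eq.~(\ref{count}) and use $i/\eta=-1/\kappa$. The state $\Psi(0)|\lambda\rangle$ has $N-1$ particles and squared norm $n$. The result is
\begin{align}
\langle W^\dagger N_bW\rangle&=\frac43\sin^2\frac\theta2\,(\T+2\J),\label{step}\\
\langle\Psi^\dagger(0)N_b\Psi(0)\rangle&=\frac{2\kappa}3(\T-\J).\label{loss}
\end{align}
Together with Eqs.~(\ref{small}) and (\ref{imp}), these are the sum rules (\ref{R1}) and (\ref{R2}).

The shape of the Fermi sea played no role. For a state with real rapidities and a rapidly decaying filling function $0\leq\vartheta\leq1$, one replaces $d\lambda$ by $\vartheta(\lambda)d\lambda$ in all rapidity integrals. This covers heated sTG gases and the attractive fractional Fermi seas of Ref.~\cite{FFS}.

\paragraph{Momentum space.}
At strong attraction we set $\kappa=1$ and expand $\varphi$ to sixth order, which makes $\hat\varphi$ an operator of finite rank. With $\mu_r=\int_{-q}^q\lambda^rd\lambda/\pi$ and $\nu=1/(1+\mu_0)$, we obtain
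\begin{align}
\T={}&(1-\nu)(2\mu_2-4\mu_4+6\mu_6)-4(1+\nu+\nu^2)\mu_2^2\nonumber\\
&+(32+44\nu+14\nu^2)\mu_2\mu_4+(8-18\nu^2-8\nu^3)\mu_2^3+\dots
\end{align}
The expansion of $\J$ is the same, except that the last two brackets become $14+62\nu+14\nu^2$ and $8+18\nu-18\nu^2-8\nu^3$. Thus
\begin{equation}\label{hank}
\T-\J=18\nu\,\mu_2(\mu_0\mu_4-\mu_2^2)+\dots
\end{equation}
The omitted terms have degree at least eight in the rapidities. Those with at most two integrations cancel, because $\varphi(\lambda)[2-\varphi(\lambda)]=-\lambda\varphi'(\lambda)$. The remainder is therefore $O(q^{11})$. Since $2n=\mu_0\nu+O(q^4)$, we find
\begin{equation}\label{strong}
\sigma=\frac{8\pi^2}{3|\gamma|(|\gamma|-2)^3}\big[1+O(\gamma^{-2})\big],\qquad
b=\frac{128\pi^6}{45(|\gamma|-2)^8}\big[1+O(\gamma^{-2})\big].
\end{equation}

At weak attraction we let $\kappa\to0$ at fixed $q$. The symbol of $\hat\varphi$ is $e^{-\kappa|t|}$, so $Z\to1/2$ in $L^2$ and $q\to2\pi n$. The first-order Szeg\H{o} theorem \cite{Kac} gives
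\[
\mathrm{Tr}\frac{\hat\varphi}{1+\hat\varphi}\simeq\frac q\pi\int\frac{dt}{e^{\kappa|t|}+1}=\frac{2q\ln2}{\pi\kappa}.
\]
For $\J$ write $\xi=\lambda Z+\chi$, where $\chi=(1+\hat\varphi)^{-1}[\lambda,\hat\varphi]Z$ has $L^2$ norm $O(\kappa)$. Splitting $Z=\frac12+(Z-\frac12)$ on the right of $Z'=-(\hat\varphi Z)'$ shows that $\|Z'\|=o(1/\kappa)$, so $\chi$ drops out. Symmetrising the rest gives
\[
\int\lambda ZZ'd\lambda=-\frac1{4\pi}\iint(\lambda-\mu)\varphi'(\lambda-\mu)Z(\lambda)Z(\mu)\,d\lambda\,d\mu\to\frac q4,
\]
because $-\lambda\varphi'(\lambda)/2\pi$ tends to a delta function. Hence $\T\simeq(4\ln2-2)/|\gamma|$, $\J\simeq1/(2|\gamma|)$ and
\begin{equation}\label{weak}
\sigma\simeq\frac{4\ln2-1}{3|\gamma|},\qquad b\to\frac{8\ln2-5}{3}\approx0.18 .
\end{equation}

Both sum rules can be checked against coordinate wave functions at large $L$. For $N=2$ and $\delta=\lambda_1-\lambda_2$, the overlap with a dimer gives
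\begin{equation}
S_b(k)=\frac{256\,\kappa^3\delta^2k^4}{L^2(\kappa^2+\delta^2)\,|(\kappa-i\delta)^2+k^2|^4}.
\end{equation}
Integration yields $\sigma=8\delta^2/[L^2(\kappa^2+\delta^2)^2]$, and clearly $b=0$. Equation (\ref{TJN}) gives $\T=\J=8\delta^2/[(\kappa^2+\delta^2)^2\det G]$ with $\det G\simeq L^2$, in agreement.

For $N=3$ take $\kappa=1$ and rapidities $0,\pm\lambda$ with $\lambda\ll1$. In terms of the two gaps $r,r'$ between the particles, the wave function is $\lambda^3/\sqrt{6L^3}$ times
\[
rr'(r+r')-2(r^2+4rr'+r'^2)+12(r+r')-12 .
\]
Projecting two particles on a dimer, centred at a distance $z$ from the third, turns this polynomial into $16\sqrt2\,z^2e^{-|z|}$. Its square integrates to $768$. Thus $nb=3\cdot768\,\lambda^6/(6L^3)=384\lambda^6/L^3$. Equations (\ref{loss}) and (\ref{hank}), with $\mu_r=(2/L)\sum_j\lambda_j^r$, give the same value.

\paragraph{Real space.}
Equation (\ref{step}) goes beyond linear response: a phase step of any size creates $4\sigma\sin^2(\theta/2)$ bonds on average. Since $N_b$ is conserved, the probability of finding any bound state at any later time is at most $4\sigma$, however large the system.

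The sum rules also give exact initial decay rates in a Markovian environment. Because $N_b|\lambda\rangle=0$, only the jump term of the Lindblad equation contributes. For one-body losses at rate $\Gamma$, and for a random force which is white in time and has spatial power spectrum $\mathcal D(k)$, we get respectively
\begin{equation}
\frac1N\frac{d\langle N_b\rangle}{dt}=\Gamma b,\qquad
\frac1L\frac{d\langle N_b\rangle}{dt}=\int\frac{dk}{2\pi}\mathcal D(k)\frac{S_b(k)}{k^2}\leq\sigma\sup_k\mathcal D(k).
\end{equation}
Equality holds for a flat spectrum. Thus $b$ is the number of bonds created per lost atom. By Eq.~(\ref{weak}), it remains below one fifth even in the limit of vanishing attraction.

Finally, Ref.~\cite{PDC} described the effect of bound states on spatial correlations as subleading, and left its analysis open. The variance of the particle number in an interval of length $\Lambda$ is
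\begin{equation}
\int\frac{dk}{2\pi}\,\frac{4\sin^2(k\Lambda/2)}{k^2}\,S(k),\qquad S(k)=\frac1L\langle\rho_k^\dagger\rho_k\rangle\quad(k\neq0).
\end{equation}
In a Luttinger liquid with parameter $K$ it grows as $(K/\pi^2)\ln\Lambda$, reflecting the inverse-square tail of the density correlator \cite{Haldane}. States containing bound states have $N_b\geq1$, so their share of $S(k)$ is at most $S_b(k)$. By Eq.~(\ref{R1}), their share of the variance is at most $4\sigma$ for every $\Lambda$. At every attractive coupling, the critical logarithm therefore comes entirely from states with real rapidities.

\paragraph{Conclusions and outlook.}
We have shown that the number of bonds in the attractive Bose gas is fixed by a winding number of the transfer matrix. Its average after a phase step or the loss of an atom can then be computed without summing form factors. This gives two sum rules for the bound-state branches of the sTG gas in terms of one linear integral operator. They turn metastability against losses and noise into exact rates at all couplings, and they bound the part that bound states play in the critical fluctuations.

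Our results are integrated over frequency and summed over string lengths. They do not give the line shapes, or the decay rate due to a static impurity, which probes zero frequency only. The fused transfer matrices, which resolve string lengths in spin chains \cite{duality}, offer a route to separating dimers from larger molecules.

\begin{thebibliography}{99}
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{Astra} G. E. Astrakharchik, J. Boronat, J. Casulleras and S. Giorgini, Phys. Rev. Lett. \textbf{95}, 190407 (2005).
\bibitem{Batchelor} M. T. Batchelor, M. Bortz, X.-W. Guan and N. Oelkers, J. Stat. Mech. L10001 (2005).
\bibitem{Haller} E. Haller \emph{et al.}, Science \textbf{325}, 1224 (2009).
\bibitem{FFS} A. Bastianello \emph{et al.}, arXiv:2602.17656; Y. Zeng \emph{et al.}, arXiv:2602.17657.
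\bibitem{Horvath} M. Horvath \emph{et al.}, arXiv:2505.10550.
\bibitem{PDC} M. Panfil, J. De Nardis and J.-S. Caux, Phys. Rev. Lett. \textbf{110}, 125302 (2013), arXiv:1211.3866.
\bibitem{rods} M. Motta \emph{et al.}, Phys. Rev. A \textbf{94}, 043627 (2016); \emph{Dynamic structure factor of quantum hard rods from exact form-factors}, arXiv:2509.02314.
\bibitem{Piroli} L. Piroli, P. Calabrese and F. H. L. Essler, Phys. Rev. Lett. \textbf{116}, 070408 (2016).
\bibitem{Koch} R. Koch, A. Bastianello and J.-S. Caux, Phys. Rev. B \textbf{103}, 165121 (2021).
\bibitem{BDD} I. Bouchoule, B. Doyon and J. Dubail, SciPost Phys. \textbf{9}, 044 (2020).
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993), Chaps. VI and VII.
\bibitem{duality} E. Ilievski, E. Quinn, J. De Nardis and M. Brockmann, J. Stat. Mech. 063101 (2016).
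\bibitem{inversion} M. Fagotti and F. H. L. Essler, J. Stat. Mech. P07012 (2013); E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett. \textbf{115}, 120601 (2015).
\bibitem{Slavnov} N. A. Slavnov, Theor. Math. Phys. \textbf{79}, 502 (1989). The Jacobian form is in N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B \textbf{554}, 647 (1999).
\bibitem{factor} H. E. Boos and V. E. Korepin, J. Phys. A \textbf{34}, 5311 (2001); H. E. Boos, F. G\"ohmann, A. Kl\"umper and J. Suzuki, J. Stat. Mech. P04001 (2006); J. Damerau, F. G\"ohmann, N. P. Hasenclever and A. Kl\"umper, arXiv:cond-mat/0701463.
\bibitem{Kac} M. Kac, Duke Math. J. \textbf{21}, 501 (1954).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981).
\end{thebibliography}

\end{document}
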